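\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\brak}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\BS}{BS}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of well-posedness for vortex filaments\\ in the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

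\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bedrossian, Germain and Harrop-Griffiths on the $3d$ Navier-Stokes equations with vortex filament data of arbitrary circulation: global well-posedness near the Oseen column, and local well-posedness for a smooth closed filament. Both follow from the invertibility of the linearization at the heat flow of the filament, which we reduce by rescaling to one planar energy identity. The argument also gives uniqueness in a larger, isotropic class. It allows background vorticity that is small in the critical Morrey space or, for short times, arbitrary in $L^{3/2}$.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{Vortex filaments}

The vorticity of an incompressible fluid of unit viscosity in $\R^3$ obeys
\begin{equation}\label{NS}\tag{NS}
\partial_t\omega+\curl(\omega\times u)=\Delta\omega,\qquad u=\BS\omega:=(-\Delta)^{-1}\curl\omega .
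\end{equation}
We study the initial data
\begin{equation}\label{data}
\omega(0)=\alpha\delta_\Gamma+\mu^b,\qquad \Div\mu^b=0,
\end{equation}
where $\delta_\Gamma$ is arclength measure on an oriented curve $\Gamma$ multiplied by the unit tangent, and $\mu^b$ is a background vorticity. The scaling $\omega\mapsto\lambda^2\omega(\lambda^2t,\lambda y)$ does not change the circulation $\alpha$. When $\alpha$ is large, the problem is therefore not a small perturbation of the heat equation on any time interval.

\subsection{Earlier well-posedness results}

Giga and Miyakawa \cite{GM} treated small circulations using Morrey spaces. Large circulations were first understood under symmetry assumptions: see Gallay and Wayne \cite{GW} and Gallagher and Gallay \cite{GG} in the plane, and Feng and \v Sver\'ak \cite{FS} and Gallay and \v Sver\'ak \cite{GS} for vortex rings.

Bedrossian, Germain and Harrop-Griffiths \cite{BGH} removed the symmetry. Their proof combines the spectral analysis of four planar operators, estimates for two $3d$ propagators, a covariant form of \eqref{NS} in tubular coordinates, and a fixed point for four unknowns in two coordinate systems. Gancedo and Hidalgo-Torn\'e \cite{GH} adapted that scheme to periodic filaments. Bedrossian and Golding \cite{BG} used the results of \cite{BGH} to obtain further uniqueness criteria for the straight filament. For small circulation, the motion of the filament is described in \cite{FV,FIV}.

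\subsection{A sketch of the results}

We reprove the main results of \cite{BGH}, namely Theorems 2.2, 2.5 and 2.6 there, with their norms and uniqueness classes.

\begin{thrm}[Simplified statement]
Let $\alpha\in\R$. Problem \eqref{NS}, \eqref{data} has a solution, unique among those close to $\alpha e^{t\Delta}\delta_\Gamma$ in a scale-invariant norm and locally Lipschitz in $\mu^b$,
\begin{itemize}
\item[(i)] for all time, if $\Gamma$ is a line and $\mu^b$ is small in a critical norm;
\item[(ii)] for a short time, if $\Gamma$ is smooth, closed and embedded, and $\mu^b\in W^{1,12/11}$.
\end{itemize}
\end{thrm}

The equations stay in Euclidean coordinates throughout, and no spectral analysis is needed. We use no result of \cite{BGH} and no stability theorem for the Oseen vortex. Apart from textbook analysis, the only outside input is Adams' bound \eqref{adams} for the Riesz potential. The constants come from a compactness argument and are not explicit.

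\subsection*{Notations and conventions}

We write $y=(x,z)\in\R^2\times\R$. The curve $\Gamma$ is either a line, by default the axis $\{x=0\}$, or a smooth closed embedded curve scaled to have length $2\pi$. In the closed case all times are at most $1$. We set $d=\dist(\cdot,\Gamma)$ and assume $|\alpha|\le A$, with $A$ arbitrary and fixed. Implicit constants, and small constants $c>0$, may depend on $A$ and $\Gamma$, but not on the time interval.

The heat kernel is $h_t$. For fields $f,F$ depending on $(t,y)$ we put
\[
[f]=|f|+\sqrt t\,|\nabla f|,\qquad If=|y|^{-2}*f,\qquad \cD F(t)=\int_0^te^{(t-s)\Delta}\curl F(s)\,ds .
\]
Thus $[f\times f']\le[f][f']$ and $[\BS f]\lesssim I[f]$. Finally,
\[
\Omega=e^{t\Delta}\delta_\Gamma,\qquad U=\BS\Omega,\qquad p_t=h_{5t/4},\qquad \rho(t)=h_{3t/2}*|\delta_\Gamma| .
\]
Elementary bounds for these objects are collected in Appendix~\ref{app}.

\section{Statement of results and outline of the proof}

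\subsection{Function spaces}

The Morrey norms
\[
\|f\|_{(q)}=\sup_{y\in\R^3,\ r>0}\Big(\frac1r\int_{B(y,r)}|f|^q\Big)^{1/q}
\]
scale like those of $L^q(\R^2)$. The space $\cM^{3/2}$ consists of the measures whose total variation has finite $\|\cdot\|_{(1)}$ norm. Our critical space $X_T$ has the norm
\[
\|w\|_{X_T}=\sup_{0<t\le T}t^{1/4}\|w(t)\|_{(4/3)} .
\]
As in \cite{BGH}, we let $\|f\|_{B_zL^q_x}=\int\|\widehat f(\cdot,\zeta)\|_{L^q(\R^2)}\,d\zeta$, where $\widehat f$ is the Fourier transform in $z$. If $z\in\T=\R/2\pi\mathbb Z$, the integral is a sum, and we regard $f$ as a periodic field on $\R^3$.

\begin{defn}\label{def:mild}
A \emph{mild solution} with divergence-free data $\omega_0$ is a field satisfying
\begin{equation}\label{duhamel}
\omega=e^{t\Delta}\omega_0-\cD(\omega\times\BS\omega),
\end{equation}
where the last term is bounded in $\cM^{3/2}$, weakly continuous in time, and zero at $t=0$.
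\end{defn}

For $\omega_0\in\cM^{3/2}$ this is the notion used in \cite{BGH}. Every solution of \eqref{duhamel} in $X_T$ is mild. Indeed, \eqref{adams} and H\"older's inequality show that $F=\omega\times\BS\omega$ satisfies $\|F(s)\|_{(1)}\lesssim s^{-1/2}$. Hence $\|\cD F(t)\|_{(1)}\lesssim1$, and for a Schwartz field $\psi$ the pairing $\int_0^t\brak{F(s),\curl e^{(t-s)\Delta}\psi}\,ds$ is continuous and $O(\sqrt t)$.

\subsection{The straight filament}

For the axis, $\Omega$ is the Oseen column:
\begin{equation}\label{oseen}
\Omega=\frac1tG\Big(\frac x{\sqrt t}\Big)e_3,\quad U=V(t,d)\,e_3\times\nabla d,\qquad
G(\xi)=\frac{e^{-|\xi|^2/4}}{4\pi},\quad V(t,r)=\frac{1-e^{-r^2/4t}}{2\pi r}.
\end{equation}

\begin{thrm}\label{thm:straight}
Let $\Gamma$ be the axis, with $z\in\R$ or $z\in\T$, and let $m\ge2$ and $1\le p\le\frac43$. There are $\eps_0,\delta_0>0$ such that the following holds whenever $T^{1-1/p}\|\mu^b\|_{B_zL^p_x}\le\eps_0$. If $p=1$, we may take $T=\infty$.
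\begin{itemize}
\item[(i)] (Existence) There is a mild solution with data \eqref{data} such that
\[
t^{1/4}\|\omega(t)-\alpha\Omega(t)\|_{B_zL^{4/3}_x}\lesssim t^{1-1/p}\|\mu^b\|_{B_zL^p_x},\qquad 0<t\le T.
\]
\item[(ii)] (Uniqueness) Let $\omega'=\alpha\Omega+t^{-1}W^c(\log t,x/\sqrt t,z)+\omega^b$ be a mild solution with the same data. If
\[
\|\brak\xi^mW^c(\log t)\|_{B_zL^2_\xi}+t^{1/4}\|\omega^b(t)\|_{B_zL^{4/3}_x}
\]
is bounded, with upper limit at most $\delta_0$ as $t\searrow0$, then $\omega'=\omega$.
\item[(iii)] (Lipschitz dependence) The map $(\alpha,\mu^b)\mapsto\omega-\alpha\Omega$ is Lipschitz from these data, in the norm of $\R\times B_zL^p_x$, to the norm $\sup_{t\le T}t^{1/4}\|\cdot\|_{B_zL^{4/3}_x}$.
\end{itemize}
\end{thrm}

\begin{rem}
The cases $p=1$ and $p>1$ contain Theorems 2.2 and 2.5 of \cite{BGH}. Those statements ask for a decomposition as in (ii) without prescribing the pieces, and (i) provides one with $W^c=0$. Their additional hypothesis on $x\cdot(\mu^b)^x$ is not needed.
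\end{rem}

\subsection{The curved filament}

Let $\Gamma$ be closed. We recall the notation in which the estimates of \cite{BGH} are expressed. Take an arclength parameterization $\gamma\colon\T\to\Gamma$ and a smooth positive orthonormal frame $(\ft,\mathfrak n,\mathfrak b)$ with $\ft=\gamma'$. For small $R_0$, the map
\[
\Phi(x,z)=\gamma(z)+x_1\mathfrak n(z)+x_2\mathfrak b(z)
\]
gives coordinates on $\{d<32R_0\}$, in which $d=|x|$. Define $Q_\Phi$ by $(Q_\Phi f)\circ\Phi=(\det\nabla\Phi)^{-1}(\nabla\Phi)f$. Let $\chi_R(x)$ be a smooth radial cutoff, equal to $1$ for $|x|\le R$, positive for $|x|<2R$, and zero otherwise. Put
\[
\widetilde\chi_R=\chi_R\circ\Phi^{-1},\qquad\omega^g=Q_\Phi\big(\chi_{2R}\,t^{-1}G(x/\sqrt t)\,e_3\big).
\]
For $m\ge2$ and $0<R\le R_0$, let
\begin{equation}\label{Nnorm}
\begin{aligned}
\cN_t(f,f^b)={}&\sqrt t\,\big\|\brak{x/\sqrt t}^mQ_\Phi^{-1}(\widetilde\chi_{8R}f(t))\big\|_{B_zL^2_x}\\
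&+\sqrt t\,\big\|(1-\widetilde\chi_{6R})\brak{d/\sqrt t}^mf(t)\big\|_{L^3}+t^{1/4}\|f^b(t)\|_{W^{1,4/3}} .
\end{aligned}
\end{equation}

\begin{thrm}\label{thm:curved}
For every $M>0$ there is $T=T(A,\Gamma,M)>0$ such that the following holds for $\|\mu^b\|_{W^{1,12/11}}\le M$, $m\ge2$ and $0<R\le R_0$.
\begin{itemize}
\item[(i)] (Existence) There is a mild solution $\omega=\widetilde\omega^c+\omega^b$ on $[0,T]$ with data \eqref{data}, where
\begin{equation}\label{pieces}
\widetilde\omega^c=\alpha e^{t\Delta}\delta_\Gamma-\cD(\widetilde\omega^c\times u),\qquad
\omega^b=e^{t\Delta}\mu^b-\cD(\omega^b\times u),\qquad u=\BS\omega,
\end{equation}
and $\cN_t(\widetilde\omega^c-\alpha\omega^g,\omega^b)$ is bounded and tends to $0$ as $t\searrow0$.
\item[(ii)] (Uniqueness) A mild solution with the same data that has such a decomposition, for one choice of $m$ and $R$, equals $\omega$.
\item[(iii)] (Lipschitz dependence) The map $\mu^b\mapsto(\widetilde\omega^c-\alpha\omega^g,\omega^b)$ is Lipschitz from this ball of $W^{1,12/11}$ to the norm $\sup_{t\le T}\cN_t$.
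\end{itemize}
\end{thrm}

Applying $Q_\Phi^{-1}$ to $\omega=\alpha\omega^g+(\widetilde\omega^c-\alpha\omega^g)+\omega^b$ on $\{d\le 2R\}$ gives the local decomposition of \cite{BGH} into an Oseen vortex, a core and a background.

\subsection{A common critical class}

Both uniqueness statements are special cases of the following result.

\begin{thrm}\label{thm:critical}
Let $\Gamma$ be the axis or a closed curve. There are $\eps_1,\delta,T_1>0$, with $T_1=\infty$ for the axis, such that:
\begin{itemize}
\item[(i)] If $T\le T_1$ and $\|e^{t\Delta}\mu^b\|_{X_T}\le\eps_1$, there is a mild solution with data \eqref{data} and $\|\omega-\alpha\Omega\|_{X_T}\le\delta$. As an element of $X_T$, it is a Lipschitz function of $(\alpha,e^{t\Delta}\mu^b)\in\R\times X_T$.
\item[(ii)] For any $T$, at most one mild solution in $X_T$ with data \eqref{data} satisfies
\[
\limsup_{t\searrow0}t^{1/4}\|\omega(t)-\alpha\Omega(t)\|_{(4/3)}\le\delta .
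\]
\end{itemize}
\end{thrm}

\begin{rem}
By \eqref{heatmorrey}, part (i) applies when $\mu^b$ is small in $\cM^{3/2}$. It also applies to every $\mu^b\in L^{3/2}$ if $T$ is small, by \eqref{embed} and the fact that $t^{1/4}\|e^{t\Delta}\mu^b\|_{L^2}\to0$. This confirms, in the class $X_T$, the expectation of \cite[Remark 2.7]{BGH}.
\end{rem}

\subsection{Outline of the proof}

With $\omega=\alpha\Omega+w$, equation \eqref{duhamel} becomes
\begin{equation}\label{weq}
w+\alpha\cD(w\times U+\Omega\times\BS w)=e^{t\Delta}\mu^b-\alpha^2\cD(\Omega\times U)-\cD(w\times\BS w).
\end{equation}
The difficulty is to invert the left-hand side. We first do so among fields bounded by the Gaussian tube $\rho$. If no a priori estimate held, rescaling would produce a nonzero solution of the homogeneous equation around a line. Truncating its frequencies in $z$ and rescaling again would produce one independent of $z$, and an energy identity excludes this. To pass to other spaces, we write the integral operator as a small operator plus one with values in the Gaussian class. The nonlinear theorems then follow by contraction.

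Several ingredients are borrowed. The energy identity is that of Gallay and Wayne \cite{GW}. The decomposition \eqref{pieces} comes from \cite{BGH}, as does the observation that bounded frequencies in $z$ become two-dimensional as $t\searrow0$. Compactness as $t\searrow0$ is applied to the nonlinear equation in \cite{GG,GS,BG}. Deducing a linear estimate from a Liouville theorem by rescaling is a standard device; see Simon \cite{Si}. The passage from a small space to larger ones follows the factorization idea of Gualdani, Mischler and Mouhot \cite{GMM}. Expansions finer than our Lemma~\ref{lem:curv} appear in \cite{FV}.

\section{The linearized problem}

\subsection{Statement of the estimates}

For $\theta\in\{0,1\}$ define
\[
F_w=w\times U+\theta\,\Omega\times\BS w,\qquad Kw=\alpha\cD F_w,\qquad L=L^\theta=\Id+K .
\]
The operator $L^1$ appears in \eqref{weq}, and $L^0$ will govern $\omega^b$ in \eqref{pieces}. We treat them together. Besides $X_T$, we use the Banach spaces of measurable fields, $C^1$ in $y$, with norms
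\[
\|w\|_{Y_T}=\sup_{t\le T,\ y}\frac{[w]}{\rho},\qquad
\|w\|_{Z^\kappa_T}=\sup_{t\le T}t^{-\kappa}\big(\|[w]\|_{L^{4/3}}+t^{9/8}\|[w]\|_{L^\infty}\big),\quad\kappa\in\{\tfrac16,\tfrac14\}.
\]
The spaces $Z^\kappa_T$ are used only for closed curves. By interpolation and \eqref{Iinfty},
\begin{equation}\label{Zbounds}
\|[w](t)\|_{L^2}\lesssim t^{\kappa-3/8}\|w\|_{Z_T^\kappa},\qquad \|I[w](t)\|_{L^\infty}\lesssim t^{\kappa-5/8}\|w\|_{Z_T^\kappa}.
\end{equation}
Together with \eqref{heatmorrey} and \eqref{embed}, this gives
\begin{equation}\label{incl}
\|w\|_{X_T}\lesssim\|w\|_{Y_T},\qquad\|w\|_{X_T}\lesssim T^{\kappa-1/8}\|w\|_{Z_T^\kappa}.
\end{equation}

\begin{thrm}\label{thm:linear}
There is $T_0>0$, with $T_0=\infty$ for the axis, such that for $T\le T_0$ the operator $L$ is an isomorphism of $X_T$, of $Y_T$ and, if $\Gamma$ is closed, of $Z^\kappa_T$. The norms of $L$ and $L^{-1}$ are bounded uniformly in $T$ and $|\alpha|\le A$.
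\end{thrm}

To control how far $L^{-1}$ spreads a source along the curve, we also use weighted norms on $Y_T$:
\[
\|w\|_\varphi=\sup_{t\le T,\ y}\frac{[w]}{\rho\varphi},\qquad\varphi(y)=\Big(1+\frac{\eps|y-y_0|}{\sqrt T}\Big)^{4/5},\qquad0\le\eps\le1,\quad y_0\in\R^3.
\]
We call $\eps$ the \emph{slope} of $\varphi$. Slope $0$ gives the norm of $Y_T$. Note that
\begin{equation}\label{slow}
\varphi(y')\le\varphi(y)\big(1+\eps|y-y'|/\sqrt\tau\big)^{4/5}\qquad\text{for }0<\tau\le T.
\end{equation}

\subsection{A splitting of the operator}

In this subsection, $\|\cdot\|_E$ is any of $\|\cdot\|_{X_T}$, $\|\cdot\|_\varphi$, $\|\cdot\|_{Z_T^\kappa}$, and constants do not depend on $\varphi$. \emph{In the case of $X_T$, read $[f]$ as $|f|$.} Each norm is then a monotone expression in $[w]$. We write $|N|_E$ for this expression evaluated on a function $N\ge0$.

\begin{lem}\label{lem:bounded}
Let $N_w=t^{-1/2}[w]+\rho\,I[w]$. Then
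\begin{equation}\label{Fbound}
[F_w]\lesssim(1+d/\sqrt t)^{-1}N_w,\qquad|\sqrt t\,N_w|_E\lesssim\|w\|_E .
\end{equation}
For $0<\eta\le\frac12$ and $N\ge0$,
\begin{equation}\label{volterra}
\Big|\int_0^t\big(\eta+\mathbf 1_{s>(1-\eta)t}\big)\frac{p_{t-s}*N(s)}{\sqrt{t-s}}\,ds\Big|_E\lesssim\sqrt\eta\,|\sqrt t\,N|_E .
\end{equation}
Consequently,
\begin{equation}\label{Dbound}
\|\cD F\|_E\lesssim\|\sqrt t\,F\|_E,\qquad\|Kw\|_E\lesssim|\alpha|\,\|w\|_E .
\end{equation}
\end{lem}

\begin{proof}
The first bound in \eqref{Fbound} follows from \eqref{profile}. In the second, only $\rho I[w]$ needs attention.
\begin{itemize}
\item For $X_T$, use H\"older's inequality, $\|\rho\|_{(2)}\lesssim t^{-1/2}$ and \eqref{adams}.
\item For $\|\cdot\|_\varphi$, we need $I(\rho\varphi)\lesssim t^{-1/2}\varphi$. Apply \eqref{slow} with $\tau=t$. Then use $\rho\lesssim1/t$ where $|y-y'|\le\sqrt t$, and \eqref{shell} with $\beta=\frac65$ elsewhere.
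\item For $Z_T^\kappa$, use \eqref{Zbounds} for the $L^\infty$ norm. By \eqref{trace},
\[
\|\rho I[w]\|_{L^{4/3}}\lesssim t^{-1/4}\|I[w]\|_{L^{4/3}(\rho\,dy)}\lesssim t^{-1/2}\|[w]\|_{L^{4/3}}.
\]
\end{itemize}

For \eqref{volterra}, note that convolution with $p_\tau$ does not increase Lebesgue or Morrey norms. Also $p_\tau(y)(1+|y|/\sqrt\tau)\lesssim h_{3\tau/2}(y)$, so \eqref{slow} and the semigroup law give
\begin{equation}\label{semigroup}
p_{t-s}*(\rho(s)\varphi)\lesssim\rho(t)\varphi .
\end{equation}
We now use
\[
\int_0^t\big(\eta+\mathbf 1_{s>(1-\eta)t}\big)(t-s)^{-1/2}s^{-\beta}\,ds\lesssim\sqrt\eta\;t^{1/2-\beta}
\]
with $\beta=\frac34,\frac12,\frac12-\kappa$ respectively. This leaves only the $L^\infty$ part of $Z^\kappa_T$. There the same computation applies for $s>t/2$. For $s<t/2$ the indicator vanishes, and we use $\|p_{t-s}*N\|_{L^\infty}\lesssim t^{-9/8}\|N\|_{L^{4/3}}$.

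Finally, \eqref{Dbound} follows from \eqref{master}, \eqref{Fbound} and \eqref{volterra} with $\eta=\frac12$.
\end{proof}

Let $\chi(s,y)=\chi_0(\eta d(y)/\sqrt s)$, where $\chi_0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We split $K=K^\flat+K^\sharp$, with
\[
K^\sharp w(t)=\alpha\int_0^{(1-\eta)t}e^{(t-s)\Delta}\curl(\chi F_w)(s)\,ds .
\]
Thus $K^\sharp$ collects the sources that lie near the curve and have had time to be smoothed.

\begin{lem}\label{lem:split}
We have $\|K^\flat w\|_E\lesssim\sqrt\eta\,\|w\|_E$. Moreover, for $w\in X_T$,
\begin{equation}\label{sharp}
\frac{|K^\sharp w|+\sqrt t\,|\nabla K^\sharp w|}{\rho}(t,y)\lesssim_\eta\frac1t\int_0^t\!\int_{d(y')\le2\sqrt t/\eta}e^{-\frac{|y-y'|^2}{60t}}|F_w(s,y')|\,dy'\,ds,
\end{equation}
and $K^\sharp$ is bounded from $X_T$ to $Y_T$.
\end{lem}

\begin{proof}
By \eqref{Fbound}, $[(1-\chi)F_w]\lesssim\eta N_w$ and $[\chi F_w]\lesssim N_w$ almost everywhere. The first claim then follows from \eqref{master} and \eqref{volterra}.

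If $\eta t\le t-s\le t$, then $|\nabla^kh_{t-s}(y-y')|\lesssim_\eta t^{-(3+k)/2}e^{-|y-y'|^2/5t}$ for $k=1,2$. If $d(y')\le2\sqrt t/\eta$, then $B(y',3\sqrt t/\eta)$ contains an arc of $\Gamma$ of length $\sqrt t$, so
\[
t\rho(t,y)\gtrsim e^{-(|y-y'|+3\sqrt t/\eta)^2/6t}\gtrsim_\eta e^{-11|y-y'|^2/60t}.
\]
Dividing the two bounds gives \eqref{sharp}. By H\"older's inequality and \eqref{adams}, $\|F_w(s)\|_{(1)}\lesssim s^{-1/2}\|w\|_{X_T}$. Hence \eqref{shell} bounds the right-hand side of \eqref{sharp} by a multiple of $\|w\|_{X_T}$.
\end{proof}

\subsection{Rescaling approximate solutions}

\begin{lem}\label{lem:rescale}
Let $T_n\to0$ and $\alpha_n\to\alpha$, and let $L_n$ be the operator with circulation $\alpha_n$. Let $\varphi_n$ be weights for $(0,T_n]$ with slopes $\eps_n\to0$. Suppose that $w_n\in Y_{T_n}$ satisfy
\[
\|w_n\|_{\varphi_n}=1,\qquad\|L_nw_n\|_{\varphi_n}\to0 .
\]
Then there are $t_n\le T_n$ and $y_n\in\R^3$ such that a subsequence of
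\[
\widetilde w_n(t,y)=\frac{t_n}{\varphi_n(y_n)}\,w_n(t_nt,\,y_n+\sqrt{t_n}\,y)
\]
converges in distributions to a nonzero $w\in Y_1$ with $Lw=0$. Here $Y_1$ and $L$ are those of a straight line, which is parallel to $\Gamma$ if $\Gamma$ is a line.
\end{lem}

\begin{proof}
\underline{Choice of the points.} Fix $\eta$ so that $K^\flat$ has norm at most $\frac14$ for every weight. For large $n$ we have $\|K_n^\sharp w_n\|_{\varphi_n}>\frac12$, so there is a point where
\begin{equation}\label{peak}
[K_n^\sharp w_n](t_n,y_n)\ge\tfrac12\rho(t_n,y_n)\varphi_n(y_n).
\end{equation}
Insert the bound $|F_{w_n}|\lesssim s^{-1/2}\rho\varphi_n$ from \eqref{Fbound} into \eqref{sharp}, and use \eqref{slow} and \eqref{shell}. This gives
\[
1\lesssim\exp\big(-c\,(d(y_n)/\sqrt{t_n}-2/\eta)_+^2\big),\qquad\text{so}\quad d(y_n)\lesssim\sqrt{t_n}.
\]

\underline{Convergence of the coefficients.} The curves $\Gamma_n=(\Gamma-y_n)/\sqrt{t_n}$ therefore meet a fixed ball. As $\Gamma$ is smooth and embedded, a subsequence converges locally in $C^1$, with multiplicity one, to an oriented line. The norms $\|\delta_{\Gamma_n}\|_{(1)}$ do not depend on $n$. By \eqref{shell}, the integrals defining the associated $\Omega_n,U_n,\rho_n$ have uniformly small tails. So these functions, and the distances $d_n$, converge to those of the line, locally uniformly on $(0,1]\times\R^3$.

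\underline{Passage to the limit.} The rescaling turns $K$ and $K^\sharp$ into the corresponding operators for $\Gamma_n$. By \eqref{slow},
\[
[\widetilde w_n]\le\rho_n(1+\eps_n|y|)^{4/5}.
\]
Along a subsequence, $\widetilde w_n$ and its gradient converge weak-$*$ in $L^\infty_{\rm loc}((0,1]\times\R^3)$, and the limit $w$ satisfies $[w]\le\rho$. The tails of the Biot-Savart integrals are uniformly small by \eqref{shell}, because $2-\frac45>1$. Hence $\BS\widetilde w_n\to\BS w$, and then $F_{\widetilde w_n}\to F_w$, in the same weak-$*$ sense.

We also have $|F_{\widetilde w_n}|\lesssim s^{-1/2}\rho_n(1+|y|)^{4/5}$, and $\|\rho_n(s)\|_{(1)}\lesssim1$. This makes the contributions of small $s$ and of large $|y|$ uniformly small, and so
\[
\int_0^1\!\!\int k_n\cdot F_{\widetilde w_n}\,dy\,ds\to\int_0^1\!\!\int k\cdot F_w\,dy\,ds
\]
whenever $k_n\to k$ pointwise and $|k_n|\lesssim e^{-c|y|^2}$.

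We use this twice. First let $k_n=k$ be the adjoint of $\cD$ applied to a test function. This gives $w+Kw=0$ almost everywhere, and the representative $-Kw$ lies in $Y_1$. Next let $k_n$ be the kernels of $K^\sharp$ and $\nabla K^\sharp$ at the point $(1,0)$. Then \eqref{peak} gives $[K^\sharp w](1,0)\ge\frac12\rho(1,0)>0$, so $w\neq0$.
\end{proof}

\subsection{A Liouville theorem}

\begin{lem}\label{lem:liouville}
Let $\Gamma$ be a line. If $w\in Y_1$ and $Lw=0$, then $w=0$.
\end{lem}

\begin{proof}
After a rigid motion $\Gamma$ is the axis, so that $\rho=(6\pi t)^{-1}e^{-|x|^2/6t}$.

\smallskip\noindent\underline{\emph{Case 1:} $w$ is independent of $z$.} We have $w=\curl\Psi$, where
\[
\Psi=-\alpha\int_0^te^{(t-s)\Delta}F_w\,ds,\qquad|\Psi|\lesssim\sqrt t\,\rho .
\]
Thus $\int w_3\,dx=0$ and $(w_1,w_2)=(\partial_2\Psi_3,-\partial_1\Psi_3)$. Since $U$ is horizontal and $\Omega$ is vertical, the third component of $F_w$ is $U\cdot\nabla\Psi_3$. The system therefore splits into two scalar equations on $\R^2$:
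\[
\partial_t\Psi_3+\alpha U\cdot\nabla\Psi_3=\Delta\Psi_3,\qquad
\partial_tw_3+\alpha U\cdot\nabla w_3+\alpha\theta\,(\BS_2w_3)\cdot\nabla\Omega_3=\Delta w_3,
\]
where $\BS_2$ is convolution with $x^\perp/(2\pi|x|^2)$.

Let $f$ be $\Psi_3$ or $w_3$, and write $f=t^{-1}W(\tau,\xi)$ with $\tau=\log t$ and $\xi=x/\sqrt t$. Then
\[
\partial_\tau W+\alpha U(1)\cdot\nabla W+\alpha\theta'(\BS_2W)\cdot\nabla G=\Div\big(G\nabla(W/G)\big),
\]
with $\theta'=0$ for $\Psi_3$ and $\theta'=\theta$ for $w_3$. We have $|W|+|\nabla W|\lesssim e^{-|\xi|^2/6}$, with an extra factor $e^{\tau/2}$ for $\Psi_3$. So $W$ is bounded in $H^1(G^{-1}d\xi)$, its time derivative is bounded in the dual space, and we may test the equation with $W/G$.

Both terms containing $\alpha$ drop out. The first does so because $U(1)/G$ is divergence free. For the second, $\nabla G=-\frac12\xi G$, and
\[
\int W\,\xi\cdot\BS_2W\,d\xi=-\frac1{2\pi}\iint\frac{\xi\cdot\xi'^\perp}{|\xi-\xi'|^2}W(\xi)W(\xi')\,d\xi\,d\xi'=0
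\]
by antisymmetry. Hence $J(\tau)=\int W^2G^{-1}d\xi$ satisfies
\[
J'=-2\int G\,|\nabla(W/G)|^2\,d\xi .
\]
For $\Psi_3$, the function $J$ is nonincreasing and tends to $0$ at $-\infty$, so $J=0$. For $w_3$ we have $\int W=0$, and the Poincar\'e inequality for the Gaussian measure $G\,d\xi$ gives $J'\le-J$. Since $J$ is bounded on $(-\infty,0]$, again $J=0$. Thus $w=0$.

\smallskip\noindent\underline{\emph{Case 2:} general $w$.} Suppose $w\ne0$. Convolution in $z$ with a Schwartz function preserves $Y_1$ and commutes with $L$. Using an approximate identity with compactly supported Fourier transform, we may assume that $w\neq0$ has bounded frequencies in $z$. Then $w=\psi*_zw$ for a Schwartz function $\psi$, so
\begin{equation}\label{bernstein}
\|\partial_zw\|_{Y_T}\le\|\psi'\|_{L^1}\|w\|_{Y_T}\qquad\text{for all }T\le1 .
\end{equation}

Next, $\|w\|_{Y_T}>0$ for every $T>0$. Indeed, by \eqref{master}, \eqref{Fbound} and \eqref{semigroup}, the function $\nu(t)=\sup_y[w]/\rho$ satisfies
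\[
\nu(t)\lesssim\int_0^t(t-s)^{-1/2}s^{-1/2}\nu(s)\,ds.
\]
If $\nu$ vanished near $0$, it would vanish identically by Gronwall's lemma.

Apply Lemma~\ref{lem:rescale} with $T_n=1/n$, $\varphi_n=1$ and $w_n=w/\|w\|_{Y_{1/n}}$. By \eqref{bernstein}, $|\partial_z\widetilde w_n|\lesssim\sqrt{t_n}\,\rho_n$. The limit is therefore a nonzero solution around a vertical line that is independent of $z$. This contradicts Case 1.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

By \eqref{Dbound}, $L$ is bounded on each of the spaces.

\smallskip\noindent\underline{The space $Y_T$.} There is $\eps_*\in(0,1]$ such that
\begin{equation}\label{apriori}
\|w\|_\varphi\le\eps_*^{-1}\|Lw\|_\varphi
\end{equation}
for all $T\le\eps_*$, $|\alpha|\le A$, $w\in Y_T$, and all weights of slope at most $\eps_*$. Otherwise, normalized counterexamples for $\eps_*=1/n$ would have a subsequence satisfying the hypotheses of Lemma~\ref{lem:rescale}, and the limit would contradict Lemma~\ref{lem:liouville}. For a closed curve we take $T_0=\eps_*$. For the axis, scaling extends \eqref{apriori} to all finite $T$.

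The operator $L$ depends continuously on $\alpha$ and equals $\Id$ at $\alpha=0$. By \eqref{apriori} with $\varphi=1$ and the method of continuity, it is invertible on $Y_T$. Since $Kw(t)$ involves only earlier times, the inverses for different $T$ are compatible with restriction. This also covers $T=\infty$ for the axis. Applying \eqref{apriori} on $(0,t]$, with slope $\eps_*$ and $y_0=y$, we obtain
\begin{equation}\label{local}
[L^{-1}f](t,y)\lesssim\rho(t,y)\sup_{\tau\le t,\ y''}\frac{[f](\tau,y'')}{\rho(\tau,y'')\,\phi_{t,y}(y'')},\qquad
\phi_{t,y}=\Big(1+\frac{|\cdot-y|}{\sqrt t}\Big)^{4/5}.
\end{equation}

\smallskip\noindent\underline{The space $X_T$.} Fix $\eta$ so that $K^\flat$ has norm at most $\frac12$ on all our spaces. Given $f\in X_T$, set
\begin{equation}\label{factor}
w^\flat=(\Id+K^\flat)^{-1}f\in X_T,\qquad w^\sharp=-L^{-1}K^\sharp w^\flat\in Y_T,
\end{equation}
using Lemma~\ref{lem:split} and the inverse on $Y_T$. Then $L(w^\flat+w^\sharp)=f$ and $\|w^\flat+w^\sharp\|_{X_T}\lesssim\|f\|_{X_T}$. If $w\in X_T$ and $Lw=0$, then $w=-(\Id+K^\flat)^{-1}K^\sharp w$ lies in $Y_T$, so $w=0$.

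\smallskip\noindent\underline{The space $Z^\kappa_T$.} By \eqref{incl}, it suffices to bound the two terms in \eqref{factor} when $\|f\|_{Z^\kappa_T}=1$. The Neumann series gives $\|w^\flat\|_{Z^\kappa_T}\le2$. By \eqref{Fbound}, $F=F_{w^\flat}$ then satisfies $\|F(s)\|_{L^{4/3}}\lesssim s^{\kappa-1/2}$.

Let $\tau\le t$. We use \eqref{sharp}, move the weight inside the integral by \eqref{slow}, and apply H\"older's inequality. A Gaussian of width $\sqrt\tau$ has $L^4$ norm $O(\tau^{3/8})$, so
\[
\frac{[K^\sharp w^\flat](\tau,y'')}{\rho(\tau,y'')\phi_{t,y}(y'')}\lesssim\tau^{-5/8}\int_0^\tau\|F(s)/\phi_{t,y}\|_{L^{4/3}}\,ds .
\]
Since $\tau^{-5/8}\le s^{-5/8}$, estimate \eqref{local} yields
\[
[w^\sharp](t,y)\lesssim\rho(t,y)\int_0^ts^{-5/8}\|F(s)/\phi_{t,y}\|_{L^{4/3}}\,ds .
\]
As $\kappa>\frac18$, we have $\int_0^ts^{-5/8}\|F(s)\|_{L^{4/3}}\,ds\lesssim t^{\kappa-1/8}$. Dropping the weight gives $\|[w^\sharp]\|_{L^\infty}\lesssim t^{\kappa-9/8}$. Finally, \eqref{shell} with $\beta=\frac{16}{15}$ shows that
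\[
\sup_{y'}\int\rho(t,y)^{4/3}\phi_{t,y}(y')^{-4/3}\,dy\lesssim t^{-1/3}t^{1/2}=t^{1/6}.
\]
By Minkowski's inequality and Fubini's theorem, $\|[w^\sharp]\|_{L^{4/3}}\lesssim t^{1/8}t^{\kappa-1/8}=t^\kappa$. \qed

\section{Nonlinear estimates in critical spaces}

\subsection{Proof of Theorem~\ref{thm:critical}}

By \eqref{heatmorrey}, H\"older's inequality and \eqref{adams},
\begin{equation}\label{bilinear}
\|\cD(w\times\BS w')(t)\|_{(4/3)}\lesssim\int_0^t(t-s)^{-3/4}\|w(s)\|_{(4/3)}\|w'(s)\|_{(4/3)}\,ds .
\end{equation}
Let $T\le T_0$. By Theorem~\ref{thm:linear}, the bilinear map $\mathcal Q(w,w')=(L^1)^{-1}\cD(w\times\BS w')$ is bounded on $X_T$, with norm at most some $C_0$ independent of $T$. Equation \eqref{weq} reads
\[
w=w_0-\mathcal Q(w,w),\qquad w_0=(L^1)^{-1}\big(e^{t\Delta}\mu^b-\alpha^2\cD(\Omega\times U)\big).
\]
For the axis, $\Omega\times U$ is a gradient by \eqref{oseen}, so $\cD(\Omega\times U)=0$. For a closed curve, $\|\cD(\Omega\times U)\|_{X_T}\lesssim T^{1/24}$ by \eqref{incl} and Lemma~\ref{lem:curv} below, whose proof is independent of this section.

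Take $\delta=1/(8C_0)$, and choose $\eps_1$ and $T_1\le T_0$ so that $\|w_0\|_{X_T}\le\delta/2$. Then $w\mapsto w_0-\mathcal Q(w,w)$ is a contraction of the ball of radius $\delta$. By the resolvent identity, $(L^1)^{-1}$ is Lipschitz in $\alpha$. So this map, and hence its fixed point, is Lipschitz in $(\alpha,e^{t\Delta}\mu^b)$. This proves (i).

Let $\alpha\Omega+w$ and $\alpha\Omega+w'$ be as in (ii). For small $T'$, both $w$ and $w'$ have norm at most $2\delta$ in $X_{T'}$. Then $\|w-w'\|_{X_{T'}}\le\frac12\|w-w'\|_{X_{T'}}$, so $w=w'$ on $(0,T']$. By \eqref{duhamel} and \eqref{bilinear}, the function $\nu=\|w-w'\|_{(4/3)}$ satisfies
\[
\nu(t)\le C\int_{T'}^t(t-s)^{-3/4}\nu(s)\,ds,\qquad T'\le t\le T,
\]
with $C$ depending on $T'$ and the two solutions. Gronwall's lemma gives $\nu=0$. \qed

\subsection{Proof of Theorem~\ref{thm:straight}}

The estimates above extend to complex fields. For a single Fourier mode,
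\[
\|e^{i\zeta z}f(x)\|_{(4/3)}=2^{3/4}\|f\|_{L^{4/3}(\R^2)}.
\]
Let $\cW_T\subset X_T$ be the Banach space with norm
\[
\|w\|_{\cW_T}=\int\|e^{i\zeta z}\widehat w(\cdot,\cdot,\zeta)\|_{X_T}\,d\zeta\ \gtrsim\ \sup_{t\le T}t^{1/4}\|w(t)\|_{B_zL^{4/3}_x}.
\]
(Null sets of times do not affect $\cD$, so suprema in $t$ may be taken to be essential suprema here.)

Because $\Omega$ and $U$ are independent of $z$, the operator $L^1$ acts on each mode separately. Integrating the bounds of Theorem~\ref{thm:linear} in $\zeta$ gives $\|L^1w\|_{\cW_T}\approx\|w\|_{\cW_T}$, uniformly for $|\alpha|\le A$. By the method of continuity, $L^1$ is invertible on $\cW_T$.

The map $(w,w')\mapsto\cD(w\times\BS w')$ sends modes $\zeta$ and $\zeta'$ to the mode $\zeta+\zeta'$. Integrating \eqref{bilinear} in both frequencies shows that it is bounded on $\cW_T$. Finally, the planar heat estimate gives
\[
\|e^{t\Delta}\mu^b\|_{\cW_T}\lesssim T^{1-1/p}\|\mu^b\|_{B_zL^p_x}.
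\]
For small $\eps_0$, the preceding contraction therefore runs in $\cW_T$, and in $\cW_t$ for each $t\le T$. This proves (i) and (iii).

For (ii), H\"older's inequality gives
\[
t^{1/4}\|t^{-1}W^c(\log t,x/\sqrt t,z)\|_{B_zL_x^{4/3}}\lesssim\|\brak\xi^mW^c(\log t)\|_{B_zL^2_\xi}.
\]
Since $B_zL^{4/3}_x\subset L^\infty_zL^{4/3}_x$, estimate \eqref{embed} shows that Theorem~\ref{thm:critical}(ii) applies to $\omega$ and $\omega'$ once $\eps_0$ and $\delta_0$ are small. \qed

\section{Nonlinear estimates with curvature}

In this section $\Gamma$ is closed. We often use that $\|e^{-cd^2/t}\|_{L^q}\lesssim t^{1/q}$ for $t\le1$.

\subsection{The curvature error}

\begin{lem}\label{lem:curv}
There is a field $\cE$ with $\curl\cE=\curl(\Omega\times U)$ such that
\begin{equation}\label{curverr}
[\cE]\lesssim t^{-13/12}e^{-cd^2/t}.
\end{equation}
Moreover,
\begin{equation}\label{gausserr}
[\Omega-\omega^g]\lesssim_Rt^{-7/12}e^{-cd^2/t},\qquad\|\cD(\Omega\times U)\|_{Y_T\cap Z_T^{1/6}}\lesssim1 .
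\end{equation}
\end{lem}

\begin{proof}
Fix a small $r_0>0$, and a smooth cutoff $\psi(d)$ equal to $1$ for $d\le r_0/2$ and to $0$ for $d\ge r_0$. On $\{d\le r_0\}$, let $\ft$ be the tangent at the nearest point of $\Gamma$, and set
\[
\Omega^0=\psi(d)\frac{e^{-d^2/4t}}{4\pi t}\,\ft,\qquad U^0=V(t,d)\,\ft\times\nabla d .
\]
Since $\ft\perp\nabla d$, the field $\Omega^0\times U^0$ is a function of $(t,d)$ times $\nabla d$, and so is a gradient. We take $\cE=\Omega\times U-\Omega^0\times U^0$.

Let $d(y)\le r_0$, with nearest point $\gamma(0)$. With $k_t=\nabla(-\Delta)^{-1}h_t$,
\[
\Omega(t,y)=\int h_t(y-\gamma(\sigma))\gamma'(\sigma)\,d\sigma,\qquad U(t,y)=\int k_t(y-\gamma(\sigma))\times\gamma'(\sigma)\,d\sigma .
\]
If $\gamma$ is replaced by its tangent line $\gamma(0)+\sigma\gamma'(0)$, then by \eqref{oseen} these integrals become $\Omega^0$ without its cutoff, and $U^0$.

For $|\sigma|\le r_0$, this replacement changes positions by $O(\sigma^2)$ and tangents by $O(|\sigma|)$. All intermediate positions lie at distance $\gtrsim d+|\sigma|$ from $y$. For $|\sigma|>r_0$, both curves lie at distance $\gtrsim1$ from $y$. The mean value theorem and $|\nabla^jk_t(y)|\lesssim(\sqrt t+|y|)^{-2-j}$ therefore give
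\begin{align*}
|U-U^0|&\lesssim1+\int_0^{r_0}\frac{\sigma\,d\sigma}{(\sqrt t+\sigma)^2}\lesssim\log\frac2t,\\
|\Omega-\Omega^0|&\lesssim e^{-cd^2/t}\Big(1+t^{-3/2}\int_0^{r_0}\Big(\sigma+\frac{\sigma^2}{\sqrt t}\Big)e^{-c\sigma^2/t}\,d\sigma\Big)\lesssim t^{-1/2}e^{-cd^2/t}.
\end{align*}
The second bound holds on all of $\R^3$, because $\Omega$ and $\Omega^0$ are both $O(e^{-cd^2/t})$ for $d\ge r_0/2$. Also $Q_\Phi e_3=\ft+O(d)$, so $|\omega^g-\Omega^0|\lesssim_Rt^{-1}d\,e^{-d^2/4t}$. We conclude that
\[
|\cE|\lesssim t^{-1}\log(2/t)\,e^{-cd^2/t},\qquad|\Omega-\omega^g|\lesssim_Rt^{-1/2}e^{-cd^2/t}.
\]

For the gradients we interpolate. In tubular coordinates, $t\omega^g$ and $t^{3/2}\Omega^0\times U^0$ are sums of Schwartz functions of $x/\sqrt t$ times fixed smooth fields. With \eqref{profile}, this gives
\[
t^{7/2}|\nabla^7\cE|\lesssim t^{-3/2},\qquad t^{7/2}|\nabla^7(\Omega-\omega^g)|\lesssim_Rt^{-1}.
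\]
On each ball of radius $\sqrt t$ we have
\[
\|[f]\|_{L^\infty}\lesssim\|f\|_{L^\infty}+\|f\|_{L^\infty}^{6/7}\|t^{7/2}\nabla^7f\|_{L^\infty}^{1/7}.
\]
This loses a factor $t^{-1/14}$, and proves the two pointwise bounds since $\frac1{14}<\frac1{12}$.

Finally, $\sqrt t\,\cE$ is bounded in $Z^{1/6}_T$ by \eqref{curverr}, and $\sqrt t\,\Omega\times U$ is bounded in $Y_T$ by \eqref{profile}. The last claim follows from \eqref{Dbound}.
\end{proof}

\subsection{The fixed point}

Let $H=e^{t\Delta}\mu^b$, and write $\|\mu^b\|$ for the $W^{1,12/11}$ norm. We look for
\[
\widetilde\omega^c=\alpha\Omega+\omega^c,\qquad\omega^b=H+b,\qquad(\omega^c,b)\in\big(Y_T\cap Z^{1/6}_T\big)\times Z^{1/4}_T .
\]
With $v=\BS(\omega^c+H+b)$, the system \eqref{pieces} becomes
\begin{equation}\label{system}
\begin{aligned}
L^1\omega^c&=-\alpha^2\cD(\Omega\times U)-\alpha\cD(\Omega\times\BS H)-\alpha\cD(\Omega\times\BS b)-\cD(\omega^c\times v),\\
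L^0b&=-\alpha\cD(H\times U)-\cD((H+b)\times v).
\end{aligned}
\end{equation}
We bound the right-hand sides using \eqref{Dbound}. Let $S=\|\mu^b\|+\|(\omega^c,b)\|$. Since $W^{1,12/11}\subset L^{12/7}$, the heat estimates and \eqref{Iinfty} give
\begin{equation}\label{Hbounds}
\|[H]\|_{L^{12/7}}+t^{1/8}\|[H]\|_{L^2}+t^{3/8}\|I[H]\|_{L^\infty}\lesssim\|\mu^b\|,
\end{equation}
as well as
\[
\lambda(T):=\sup_{t\le T}\big(t^{1/4}\|H\|_{W^{1,4/3}}+t^{7/8}\|[H]\|_{L^\infty}\big)\lesssim\|\mu^b\| .
\]
By density of Schwartz functions, $\lambda(T)\to0$ as $T\searrow0$.

\smallskip\noindent\underline{Terms linear in the data.} The planar Hardy inequality in $L^{4/3}$, applied on the discs normal to $\Gamma$, gives $\|f/d\|_{L^{4/3}}\lesssim\|f\|_{W^{1,4/3}}$. By \eqref{profile}, $[H][U]$ is bounded by a multiple of each of $|H|/d+|\nabla H|$ and $t^{-1/2}[H]$. Hence
\[
\|\cD(H\times U)\|_{Z^{1/4}_T}\lesssim\lambda(T).
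\]
The measure $\rho\,dy$ has mass $2\pi$, so H\"older's inequality and \eqref{trace} give
\[
\|\rho I[H]\|_{L^{4/3}}\lesssim t^{-1/4}\|I[H]\|_{L^{12/7}(\rho\,dy)}\lesssim t^{-1/3}\|\mu^b\|.
\]
Together with the bound on $\|I[H]\|_{L^\infty}$, this yields
\[
\|\cD(\Omega\times\BS H)\|_{Y_T\cap Z^{1/6}_T}\lesssim\|\mu^b\| .
\]

\smallskip\noindent\underline{The coupling term.} By \eqref{Zbounds}, the $Y_T$ norm of $\sqrt t\,\Omega\times\BS b$ is $O(T^{1/8}S)$. By \eqref{Fbound}, its $Z_T^{1/4}$ norm is $O(S)$. Therefore
\[
\|\cD(\Omega\times\BS b)\|_{Y_T\cap Z^{1/6}_T}\lesssim T^{1/12}S .
\]

\smallskip\noindent\underline{Quadratic terms.} By \eqref{Zbounds}, \eqref{Hbounds} and the Hardy-Littlewood-Sobolev bound $I\colon L^2\to L^6$,
\[
\sqrt t\,\|[v]\|_{L^\infty}\lesssim t^{1/24}S,\qquad\|[v]\|_{L^6}\lesssim t^{-5/24}S .
\]
The first bound controls $\omega^c\times v$, $b\times v$, and the $L^\infty$ norm of $[H\times v]$. The second gives
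\[
\|[H\times v]\|_{L^{4/3}}\le\|[H]\|_{L^{12/7}}\|[v]\|_{L^6}\lesssim t^{-1/4+1/24}S^2 .
\]
It follows that
\[
\|\cD(\omega^c\times v)\|_{Y_T\cap Z^{1/6}_T}+\|\cD((H+b)\times v)\|_{Z^{1/4}_T}\lesssim T^{1/24}S^2 .
\]

\smallskip\noindent\underline{Conclusion.} Invert $L^1$ and $L^0$ in \eqref{system} by Theorem~\ref{thm:linear}. Every term is constant, linear or bilinear in $(\mu^b,\omega^c,b)$, so the estimates above also bound differences. Every term containing an unknown carries a factor $T^{1/24}$.

For $T$ small in terms of $A$, $\Gamma$ and $M$, we thus obtain a contraction on a ball of radius $C(1+M)$. Its fixed point is Lipschitz in $\mu^b$. Restricting the second equation to $(0,t]$ shows that
\begin{equation}\label{bsmall}
\|b\|_{Z^{1/4}_t}\lesssim\lambda(t)+t^{1/24}S^2\to0\qquad\text{as }t\searrow0 .
\end{equation}
The sum $\omega=\widetilde\omega^c+\omega^b$ solves \eqref{duhamel}, and
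\begin{equation}\label{wsmall}
\|\omega-\alpha\Omega\|_{X_t}\lesssim t^{1/24}S
\end{equation}
by \eqref{incl}, \eqref{Hbounds} and \eqref{embed}. In particular, $\omega$ is a mild solution.

\subsection{Proof of Theorem~\ref{thm:curved}}

It remains to compare our norms with \eqref{Nnorm}. Constants may now depend on $m$ and $R$.

\smallskip\noindent\underline{Existence and Lipschitz dependence.} We have $\sum_{\zeta\in\mathbb Z}(1+t\zeta^2)^{-1}\lesssim t^{-1/2}$. By the Cauchy-Schwarz inequality and Plancherel's theorem, the first term of $\cN_t(f,f^b)$ is therefore at most a multiple of $t^{1/4}\|\brak{d/\sqrt t}^m[f]\|_{L^2}$. By H\"older's inequality, \eqref{Zbounds} and \eqref{profile},
\[
\|\brak{d/\sqrt t}^m[f]\|_{L^2}\le\|[f]\|_{L^2}^{13/14}\,\|\brak{d/\sqrt t}^{14m}[f]\|_{L^2}^{1/14}\lesssim t^{-11/48}\|f\|_{Y_T\cap Z^{1/6}_T}.
\]
The second term of $\cN_t$ is $O(e^{-c/t}\|f\|_{Y_T})$ by \eqref{profile}. Consequently,
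\[
\cN_t(\omega^c,H+b)\lesssim t^{1/48}\|\omega^c\|_{Y_T\cap Z^{1/6}_T}+\lambda(t)+\|b\|_{Z^{1/4}_t}.
\]
The same reasoning and \eqref{gausserr} give $\cN_t(\Omega-\omega^g,0)\lesssim t^{1/6}$. Since $\widetilde\omega^c-\alpha\omega^g=\omega^c+\alpha(\Omega-\omega^g)$, part (i) follows from \eqref{bsmall}. Applying the last display to the difference of two solutions gives (iii).

\smallskip\noindent\underline{Uniqueness.} Let $\omega'=\alpha\omega^g+f+f^b$, where $\cN_t=\cN_t(f,f^b)$ is bounded and tends to $0$. We use \eqref{embed} on three pieces.

First, $\widetilde\chi_{6R}\lesssim\widetilde\chi_{8R}$, the map $\Phi$ is bi-Lipschitz, and $\|\brak{x/\sqrt t}^{-m}\|_{L^4_x}\lesssim t^{1/4}$. Hence
\[
\|\widetilde\chi_{6R}f\|_{(4/3)}\lesssim\|Q_\Phi^{-1}(\widetilde\chi_{8R}f)\|_{L^\infty_zL^{4/3}_x}\lesssim t^{-1/4}\cN_t .
\]
Second, $\|\brak{d/\sqrt t}^{-m}\|_{L^6(d\ge6R)}\lesssim t$, so $\|(1-\widetilde\chi_{6R})f\|_{L^2}\lesssim\cN_t$. Third, $\|f^b\|_{L^2}\lesssim t^{-1/4}\cN_t$ by Sobolev embedding. Adding these bounds and using \eqref{gausserr}, we find
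\[
t^{1/4}\|\omega'-\alpha\Omega\|_{(4/3)}\lesssim\cN_t+t^{1/6}.
\]
By \eqref{wsmall} and Theorem~\ref{thm:critical}(ii), $\omega'=\omega$. \qed

\appendix
\section{Basic inequalities}\label{app}

\subsection{Morrey norms}

The norms $\|\cdot\|_{(q)}$ are translation invariant and satisfy H\"older's inequality. Summing over dyadic shells gives, for functions or measures,
\begin{equation}\label{shell}
\int\Big(1+\frac{|y-y'|}r\Big)^{-\beta}|f|(dy')\lesssim_\beta r\,\|f\|_{(1)},\qquad\beta>1 .
\end{equation}
The region $|y-y'|>\Lambda r$, with $\Lambda\ge1$, contributes $O(\Lambda^{1-\beta}r\|f\|_{(1)})$.

In particular, $\|h_t*f\|_{L^\infty}\lesssim t^{-1}\|f\|_{(1)}$. Interpolating with $\|h_t*f\|_{(1)}\le\|f\|_{(1)}$ gives
\begin{equation}\label{heatmorrey}
\|h_t*f\|_{(q)}\lesssim t^{1/q-1}\|f\|_{(1)},\qquad\text{and so}\qquad\|\rho(t)\|_{(q)}\lesssim t^{1/q-1}.
\end{equation}
H\"older's inequality and Fubini's theorem on a ball give, respectively,
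\begin{equation}\label{embed}
\|f\|_{(4/3)}\lesssim\|f\|_{L^2(\R^3)},\qquad\|f\|_{(4/3)}\lesssim\|f\|_{L^\infty_zL^{4/3}_x}.
\end{equation}
Adams' theorem \cite{Ad} on Riesz potentials states, in our notation, that $\|If\|_{(q)}\lesssim\|f\|_{(p)}$ for $1<p<2$ and $\frac1q=\frac1p-\frac12$. We use only the case
\begin{equation}\label{adams}
\|If\|_{(4)}\lesssim\|f\|_{(4/3)} .
\end{equation}

\subsection{The heat equation}

We have $|\nabla^jh_t|\lesssim_j t^{-j/2}p_t$. For $0<s<t$, it follows that
\begin{equation}\label{master}
|e^{(t-s)\Delta}\curl F(s)|+\sqrt t\,|\nabla e^{(t-s)\Delta}\curl F(s)|\lesssim(t-s)^{-1/2}\,p_{t-s}*[F](s).
\end{equation}
Indeed, $\sqrt t\le\sqrt{t-s}+\sqrt s$, and we place the gradient on the kernel for the first summand and on $F$ for the second. For the first term on the left alone, $|F|$ may replace $[F]$.

Next, for every $j\ge0$,
\begin{equation}\label{profile}
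\rho\lesssim t^{-1}e^{-d^2/7t},\qquad|\nabla^j\Omega|\lesssim_j t^{-j/2}e^{-d^2/30t}\rho,\qquad|\nabla^jU|\lesssim_j(\sqrt t+d)^{-1-j}.
\end{equation}
For the first two bounds, use $|y-y'|\ge d(y)$ for $y'\in\Gamma$ to extract the Gaussian factor from the kernel; the first then follows from \eqref{shell}. For the third, $k_t=\nabla(-\Delta)^{-1}h_t$ satisfies $|\nabla^jk_t(y)|\lesssim(\sqrt t+|y|)^{-2-j}$, and we apply \eqref{shell} with $r=\sqrt t+d$.

\subsection{The Riesz potential}

Splitting the kernel at $|y|=\sqrt t$ gives
\begin{equation}\label{Iinfty}
\|If\|_{L^\infty}\lesssim\sqrt t\,\big(\|f\|_{L^\infty}+t^{-3/(2q)}\|f\|_{L^q}\big),\qquad1\le q<3 .
\end{equation}
Finally,
\begin{equation}\label{trace}
\|If\|_{L^q(\rho(t)\,dy)}\lesssim t^{1/2-1/q}\|f\|_{L^q},\qquad1\le q<2 .
\end{equation}
To prove this, write $|y|^{-2}=C\int_0^\infty\sigma^{-1/2}h_\sigma(y)\,d\sigma$. By Jensen's inequality and \eqref{shell},
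\[
\int|h_\sigma*f|^q\rho(t)\,dy\le\|h_\sigma*\rho(t)\|_{L^\infty}\|f\|_{L^q}^q\lesssim(t+\sigma)^{-1}\|f\|_{L^q}^q .
\]
Then \eqref{trace} follows from Minkowski's inequality and $\int_0^\infty\sigma^{-1/2}(t+\sigma)^{-1/q}d\sigma\lesssim t^{1/2-1/q}$.

\end{document}
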